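\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{float}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill\rule{6pt}{6pt}\medbreak}

\title{Avoiding Squares on the Edges of a Tree\\ with Fewer than $2\Delta$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2002, Alon, Grytczuk, Ha{\l}uszczak, and Riordan showed that the edges of a
tree of maximum degree $\Delta$ can be colored with $4\Delta-4$ colors so that no
path spells a square. K\"undgen and Talbot later reduced this to $3\Delta-2$.
We show that $2\Delta+3$ colors always suffice. We also prove that the number
of colors needed in the worst case is asymptotic to $c\Delta$ for a constant $c$,
and that $1.640<c<1.981$.
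\end{abstract}

\section{Introduction}

A word is a {\it square} if it equals $xx$ for some nonempty $x$; an example is
{\tt couscous}. An edge coloring of a graph is {\it nonrepetitive} if the colors
along a path never form a square. The least number of colors in such a coloring
is the {\it Thue index} of the graph. Thue \cite{Thue} constructed infinite
squarefree words on three letters, so paths have Thue index at most $3$.

For trees the answer depends on the degree. Let $\tau(k)$ be the largest Thue
index of a finite tree of maximum degree at most $\Delta=k+1$. Let $T_k$ be the
infinite rooted tree in which every vertex has $k$ children. Each of these finite
trees, rooted at a leaf, embeds in $T_k$. Hence, by K\"onig's lemma, $\tau(k)$ is
the Thue index of $T_k$.

Alon, Grytczuk, Ha{\l}uszczak, and Riordan \cite{AGHR} proved that
$\tau(k)\leq 4k$, and K\"undgen and Talbot \cite{KT} improved this to
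$\tau(k)\leq 3k+1$. In the other direction, Sudeep and Vishwanathan \cite{SV}
obtained a lower bound of about $1.618k$, where the constant is the golden ratio.
To our knowledge these are the best previous bounds. For general background, see
Wood's survey \cite{Wood}.

The distance between these bounds leaves two questions.
\begin{itemize}
\item[(i)] Does $\tau(k)/k$ tend to a limit?
\item[(ii)] If so, how large is the limit?
\end{itemize}

We answer the first question completely. For the second we do not find the exact
value, but we remove about three quarters of the gap, and we show that the
value is less than $2$. Table~\ref{summary} compares the old and new bounds.

\begin{table}[H]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & previously & this paper \\
\hline
lower bound on $\liminf \tau(k)/k$ & $1.618\ldots$ & $1.640\ldots$ \\
\hline
upper bound on $\limsup \tau(k)/k$ & $3$ & $1.980\ldots$ \\
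\hline
upper bound on $\tau(k)$ for every $k$ & $3k+1$ & $2k+5$ \\
\hline
\end{tabular}
\end{center}
\caption{Old and new bounds}
\label{summary}
\end{table}

The exact statements are as follows.

\begin{theorem}
\label{main}
\leavevmode
\begin{itemize}
\item[(a)] For every $k\geq 1$ we have $\tau(k)>\frac{9+\sqrt{17}}{8}\,k$.

\item[(b)] For every $k\geq 1$ we have $\tau(k)\leq 2k+5$.

\item[(c)] The limit $c=\lim_{k\to\infty}\tau(k)/k$ exists, and
$c=\inf_{k\geq 2}\tau(k)/(k-1)$.

\item[(d)] We have $c\leq 208/105$.
\end{itemize}
\end{theorem}

The proofs of (c) and (d) treat long and short squares separately. We show that
long squares can be excluded at an arbitrarily small relative cost, so that only
boundedly many periods need individual attention. No machine computation is
used.

\section{Proof of the negative result}

We prove (a) by examining the first three levels of $T_k$. The first step of the
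count is the usual argument for trees of height $2$ (see \cite{SV,KT}).

Take a nonrepetitive coloring of $T_k$ with $k+q$ colors. Adjacent edges have
different colors, so $q\geq 1$, and we may name each vertex by the word spelled
by the path to it from the root. A color is {\it missing} at a vertex if no edge
from that vertex to a child has it. Exactly $q$ colors are missing at each
vertex.

Let $S$ be the set of $k$ colors at the root. For distinct $a,b\in S$, the
vertices $ab$ and $ba$ cannot both exist, since the path joining them would spell
$baba$. Hence at most $\binom k2$ of the $k^2$ vertices $ab$ at depth $2$ have
$b\in S$. Let $E$ be the set of the others. Then
\[
e:=|E|\geq \frac{k(k+1)}{2}.
\]
Regard $E$ as the edge set of a bipartite graph between the $k$ colors in $S$ and
the $q$ colors outside $S$, and write $d(\cdot)$ for its degrees.

There are exactly $qe$ pairs consisting of a vertex in $E$ and a color missing
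there. We find three kinds of them.
\begin{itemize}
\item The color $b$ is missing at $ab$.

\item Suppose $ab,ab'\in E$ with $b\neq b'$. Then $b'$ is missing at $ab$, or $b$
is missing at $ab'$. Otherwise the path from $abb'$ to $ab'b$ spells $b'bb'b$.

\item Suppose $ab,a'b\in E$ with $a\neq a'$. Then $a'$ is missing at $ab$, or $a$
is missing at $a'b$. Otherwise the path from $aba'$ to $a'ba$ spells $a'baa'ba$.
\end{itemize}
No pair is counted twice: in the second kind the missing color lies outside $S$
and differs from the last letter of the vertex, while in the third kind it lies
in $S$. By the Cauchy--Schwarz inequality,
\[
qe\ \geq\ e+\sum_{a\in S}\binom{d(a)}2+\sum_{b\notin S}\binom{d(b)}2
\ =\ \frac12\sum_{a\in S}d(a)^2+\frac12\sum_{b\notin S}d(b)^2
\ \geq\ \frac{e^2}{2}\left(\frac1k+\frac1q\right).
\]
Using the lower bound on $e$, we get
\begin{equation}
\label{lower}
4q^2\geq (k+1)(k+q).
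\end{equation}
In particular $4(q/k)^2>1+q/k$, so $q/k>(1+\sqrt{17})/8$. This proves (a).

\section{Proof of (b)}
\label{secb}

We begin by translating the coloring problem into a problem about words. The
translation is used again in the next two sections.

Write $u^R$ for the reversal of $u$; thus the reversal of {\tt drawer} is
{\tt reward}. A {\it rule} over an alphabet $\Sigma$ is a nonempty set
$W\subseteq\Sigma^*$ that is closed under taking prefixes. Its {\it degree} is the
minimum, over $w\in W$, of the number of letters $x$ with $wx\in W$. A word
{\it occurs} in $W$ if it is a factor of a word of $W$. For $p\geq 2$, a
{\it mirror pair of length $p$} in $W$ consists of words $wu,\ wu^R\in W$ with
$|u|=p$. We allow $u=u^R$ here.

\begin{lemma}
\label{criterion}
Let $\ell\geq 2$, and let $W$ be a rule over $\Sigma$ of degree at least $k$.
Suppose that
\begin{itemize}
\item[(A)] there is no word $u$ of length $\ell$ such that both $u$ and $u^R$
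occur in $W$;
\item[(B)] no word $yzy$ with $y$ nonempty and $|z|<\ell$ occurs in $W$;
\item[(C)] $W$ has no mirror pair of length less than $\ell$.
\end{itemize}
Then $\tau(k)\leq|\Sigma|$.
\end{lemma}

\begin{proof}
Color $T_k$ from the top down. If the path from the root to a vertex spells
$w\in W$, give the $k$ edges below that vertex distinct colors $x$ with
$wx\in W$.

Suppose some path spells a square, and let $v$ be its vertex nearest the root.
The path consists of two branches descending from $v$, one of which may be
empty. The reversal of a square is a square, so we may traverse the path by
going up the shorter branch and then down the longer one. Write the square as
$(zy)(zy)$, where $|z|$ is the length of the shorter branch. Read downward from
$v$, the two branches spell $z^R$ and $yzy$.

If $|z|\geq\ell$, this contradicts (A). If $|z|<\ell$ and $y$ is nonempty, it
contradicts (B). Finally, suppose $|z|<\ell$ and $y$ is empty. The branches spell
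$z^R$ and $z$, and they begin with different colors, so $|z|\geq 2$. This
contradicts (C).
\end{proof}

Next we show that (B) can be enforced by forbidding a bounded number of letters
at each step, however the remaining choices are made. Rosenfeld
\cite[Theorem 1.3]{Rosenfeld} proved a sharper statement of this kind for
ordinary squares, with computer assistance. We need a version for words such as
{\tt ingesting}, in which the two copies are separated by a gap. The proof is a
potential argument in the style of Erd\H{o}s and Selfridge \cite{ES}.

Here and below, ``the previous $\ell$ letters'' means all previous letters if
there are fewer than $\ell$ of them.

\begin{lemma}
\label{veto}
Fix $\Sigma$ and $\ell\geq 2$. One can assign to every word $w$ a set $V(w)$ of
at most two letters so that the following holds. If each letter $w_i$ of
$w_1\cdots w_n$ differs from the previous $\ell$ letters and lies outside
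$V(w_1\cdots w_{i-1})$, then $w_1\cdots w_n$ has no factor $yzy$ with $y$
nonempty and $|z|<\ell$.
\end{lemma}

\begin{proof}
Let $w=w_1\cdots w_n$. For $\ell<p\leq n$ put $d_p=p-\ell+1\geq 2$, and let
$r_p(w)$ be the largest $r\leq n-p$ such that $w_i=w_{i-p}$ for all $i$ with
$n-r<i\leq n$. Define
\[
\Phi(w)=\sum_{p:\ r_p(w)\geq 1}2^{\,r_p(w)-d_p}.
\]
The {\it weight} of a letter $x$ is the sum of $2^{\,r_p(w)-d_p}$ over all $p$
with $\ell<p\leq n$ and $w_{n+1-p}=x$. The total weight of all letters is at most
\[
\Phi(w)+\sum_{d\geq 2}2^{-d}=\Phi(w)+\tfrac12 .
\]
Let $V(w)$ consist of two letters of largest weight. Every other letter then has
at most one third of the total weight.

When we append $x$, the number $r_p$ increases by $1$ if $w_{n+1-p}=x$, and it
becomes $0$ otherwise. So $\Phi(wx)$ is twice the weight of $x$. For
$x\notin V(w)$ this gives
\[
\Phi(wx)\leq\frac{2\Phi(w)+1}{3}.
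\]
Since $\Phi$ vanishes on the empty word, every prefix of a word satisfying the
hypothesis has $\Phi<1$.

Suppose such a prefix $w$ ends in $yzy$, with $y$ nonempty and $|z|<\ell$. Put
$p=|yz|$. Two letters at distance $p$ are equal, so $p>\ell$. Now
$r_p(w)\geq|y|\geq d_p$, which gives $\Phi(w)\geq 1$, a contradiction.
\end{proof}

To obtain (A) we arrange the colors on a circle. This is a familiar way to
exclude reversed factors; the simplest instance is the word $012012\cdots$
\cite{RS}.

Let $\Sigma={\mathbb Z}/(2k+5){\mathbb Z}$ and $\ell=2$. Let $W$ consist of the
words $w_1\cdots w_n$ such that
\[
w_i-w_{i-1}\in\{1,2,\ldots,k+2\}\quad (i\geq 2),
\qquad
w_i\notin V(w_1\cdots w_{i-1})\quad (i\geq 1).
\]
This rule has degree at least $k$. A sum of one or two permitted differences lies
between $1$ and $2k+4$, so it is nonzero in $\Sigma$. This has two consequences.
First, $ab$ and $ba$ cannot both occur, which is (A). Second, every letter
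differs from the previous two, so Lemma~\ref{veto} gives (B). Condition (C) is
vacuous for $\ell=2$. Lemma~\ref{criterion} now proves (b).

\begin{corollary}
Every tree of maximum degree $\Delta$ has a nonrepetitive edge coloring with
$2\Delta+3$ colors.
\end{corollary}

\section{Proof of (c)}
\label{secc}

In Section~\ref{secb}, condition (A) cost us half of the alphabet. We now show
that it costs almost nothing when $\ell$ is large.

We use the following case of Hoeffding's inequality \cite{Hoeffding}. If $X$ is a
sum of at most $C$ independent $\{0,1\}$-valued random variables, then
\begin{equation}
\label{hoeffding}
\Pr\left(|X-{\mathbb E}X|>C^{2/3}\right)\leq 2\exp(-2C^{1/3}).
\end{equation}
Suppose the number of such sums is bounded by a fixed polynomial in $C$. Then,
for large $C$, there is an outcome in which all of them are within $C^{2/3}$ of
their means.

\begin{theorem}
\label{long}
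For every $\varepsilon\in(0,1)$ there are integers $\ell\geq 2$ and $C_0$ with
the following property. Suppose $C\geq C_0$, and some rule over $C$ letters has
degree at least $k+\varepsilon C$ and no mirror pair of length less than $\ell$.
Then $\tau(k)\leq C$.
\end{theorem}

\begin{proof}
Put $\delta=\varepsilon/4$. Choose $m\geq 2$ with
$(1-\delta)^{m-1}\leq\delta/2$, and let $\ell=2m-1$. Let $W$ be the given rule
and $\Sigma$ its alphabet.

For each ordered pair $(x,y)$ of letters, put $y$ into a set $F(x)$ independently
with probability $\delta$. By (\ref{hoeffding}), for large $C$ we can choose these
sets so that
\begin{itemize}
\item $|F(x)|\leq 2\delta C$ for every letter $x$;
\item for every set $Y$ of $m-1$ letters, at most $\delta C$ letters $x$ satisfy
$F(x)\cap Y=\emptyset$.
\end{itemize}

Divide the positions $1,2,3,\ldots$ into consecutive blocks of length $m$. Let
$W'$ consist of the words $w_1\cdots w_n\in W$ in which every position $i$
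satisfies three conditions.
\begin{itemize}
\item[(1)] The letter $w_i$ differs from the previous $\ell$ letters, and
$w_i\notin V(w_1\cdots w_{i-1})$, where $V$ comes from Lemma~\ref{veto}.
\item[(2)] If $i$ is not the first position of its block, and the block starts
with the letter $x$, then $w_i\notin F(x)$.
\item[(3)] If $i\geq m$, then $F(w_i)$ contains at least one of
$w_{i-m+1},\ldots,w_{i-1}$.
\end{itemize}
By (1), the $m-1$ letters in (3) are distinct. So after any word of $W'$ these
conditions exclude at most $\ell+2+2\delta C+\delta C$ letters. This is at most
$\varepsilon C$ for large $C$. Hence $W'$ is a rule of degree at least $k$.

The rule $W'$ satisfies (B) by Lemma~\ref{veto}, and it inherits (C) from $W$. To
check (A), suppose that a word $u$ of length $2m-1$ occurs in $W'$. This
occurrence contains a complete block $xy_1\cdots y_{m-1}$, and by (2) no $y_j$
lies in $F(x)$. Then $u^R$ contains $y_{m-1}\cdots y_1x$, which cannot occur in
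$W'$ by (3). Lemma~\ref{criterion} completes the proof.
\end{proof}

We can now enlarge any one nonrepetitive coloring to all large degrees.

Fix $k\geq 2$, and take a nonrepetitive coloring of $T_k$ with an alphabet
$\Sigma$ of $C=\tau(k)$ colors. Let $W_0$ consist of the words that are spelled by
paths descending from the root and have no factor of the form $aba$. This is a
rule of degree at least $k-1$. Neither $aa$ nor $aba$ occurs in it, so no
palindrome of length at least $2$ occurs in it.

We claim that $W_0$ has no mirror pair of any length. Suppose $wu,\ wu^R\in W_0$
with $|u|\geq 2$. Since $u$ is not a palindrome, we can write $u=szs^R$, where the
first and last letters of $z$ differ. Then $wsz$ and $wsz^R$ both lie in $W_0$.
The corresponding branches leave the vertex $ws$ by different edges. Going up the
second and down the first spells $zz$, a contradiction.

For $t\geq 1$, consider the words over $\Sigma\times\{1,\ldots,t\}$ whose first
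coordinates form a word of $W_0$. They form a rule over $Ct$ letters of degree at
least $(k-1)t$. It has no mirror pair, since one would project to a mirror pair
in $W_0$.

Let $0<\varepsilon<(k-1)/C$. Given $n$, choose
\[
t=\left\lceil\frac{n}{k-1-\varepsilon C}\right\rceil ,
\]
so that $(k-1)t\geq n+\varepsilon Ct$. For large $n$, Theorem~\ref{long} gives
$\tau(n)\leq Ct$. Letting $n\to\infty$ and then $\varepsilon\to 0$, we obtain
$\limsup\tau(n)/n\leq\tau(k)/(k-1)$. Since $k$ was arbitrary,
\[
\limsup_{n\to\infty}\frac{\tau(n)}{n}
\ \leq\ \inf_{k\geq 2}\frac{\tau(k)}{k-1}
\ \leq\ \liminf_{k\to\infty}\frac{\tau(k)}{k-1}
\ =\ \liminf_{k\to\infty}\frac{\tau(k)}{k}.
\]
This proves (c).

\section{Proof of (d)}
\label{secd}

By Theorem~\ref{long}, it remains to find rules that avoid short mirror pairs
and still permit more than half of the letters at every step.

\begin{theorem}
\label{short}
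Fix $\ell\geq 2$. For all large $C$ there is a rule over $C$ letters that has no
mirror pair of length less than $\ell$ and has degree at least
\[
\frac{105}{208}\,C-O(C^{2/3}),
\]
where the implied constant depends only on $\ell$.
\end{theorem}

\begin{proof}
Let $\Sigma$ have $C$ letters, one of which is called $0$. Put
\[
\eta=\frac1{13},\qquad \beta=\frac{1+\eta}{2}=\frac7{13}.
\]

{\it The random choices.} All of the following choices are independent.
Take two uniformly random tournaments $D$ and $D'$ on $\Sigma$. For distinct
letters $a,b$, call the step $ab$ {\it forward} if $D$ has an arc from $a$ to $b$,
and {\it backward} otherwise. Also {\it mark} each word of length at most
$\ell+1$ with probability $\eta$. A longer word is marked exactly when its suffix
of length $\ell+1$ is marked.

\smallskip
{\it The rule.} Let $w$ be a nonempty word ending in $a$. A letter $x\neq a$ is
{\it legal after $w$} if $ax$ is forward or $wx$ is marked.

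Let $u$ be a word of at least two letters, all distinct. We say that $u$
{\it yields} if it has more forward steps than backward steps, or if it has
equally many of each and $D'$ has an arc from its first letter to its last.
Exactly one of $u$ and $u^R$ yields.

Let $2\leq p<\ell$, and let $x$ differ from the last $\ell$ letters of $w$. We say
that $x$ is {\it $p$-blocked after $w$} if $wx=vu$, where $v$ is nonempty,
$|u|=p$, the word $u$ yields, and each of the last $p$ letters of $vu^R$ is legal
after the word preceding it in $vu^R$.

A word is {\it admissible} if it begins with $0$ and every later letter differs
from the previous $\ell$ letters, is legal, and is not $p$-blocked for any $p$.
Let $W$ be the set of words $w$ such that $0w$ is admissible. Then $W$ is a rule.

Suppose $vu$ and $vu^R$ are both admissible, with $v$ nonempty and
$2\leq|u|<\ell$. The letters of $u$ are distinct, and by symmetry we may assume
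that $u$ yields. Then the last letter of $vu$ is $|u|$-blocked, a contradiction.
So $W$ has no mirror pair of length less than $\ell$, whatever the random choices
are.

\smallskip
{\it Legal letters.} Fix any nonempty word $w$ whose last $\ell$ letters are
distinct. Call a letter {\it fresh} if it is not one of these letters. Each fresh
letter is legal after $w$ with probability $\beta$, and these events are
independent.

\smallskip
{\it Blocked letters.} Fix $p$ with $2\leq p<\ell$ and $p\leq|w|$; no other value
of $p$ can block a letter. Write $w=vu_1\cdots u_{p-1}$, and let $u_0$ be the last
letter of $v$. Condition on the arcs of $D$ among the distinct letters
$u_0,\ldots,u_{p-1}$. Let $g$ be the number of forward steps in
$u_1\cdots u_{p-1}$.

For a fresh letter $x$, let $E_x$ be the event that $x$ is both legal and
$p$-blocked after $w$. This event is determined by
\begin{itemize}
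\item the arcs of $D$ on $\{x,u_0\}$ and on $\{x,u_{p-1}\}$;
\item the arc of $D'$ on $\{x,u_1\}$;
\item the marks of $wx$, of $vx$, and of $vxu_{p-1}\cdots u_j$ for
$1\leq j\leq p-1$.
\end{itemize}
As $x$ ranges over the fresh letters, all these random variables are different.
For the arcs this is clear. For the marks, the words $wx$ and $vx$ end in
$u_{p-1}x$ and $u_0x$, respectively. The word $vxu_{p-1}\cdots u_j$ ends in
$u_j$, which determines $j$, and its last $\ell+1$ letters include the displayed
$x$ at a position determined by $j$. Hence the events $E_x$ are independent under
our conditioning.

The word $u=u_1\cdots u_{p-1}x$ has $p-1$ steps. If $f$ of them are forward, then
$u$ yields with probability
\[
Y(f)=
\begin{cases}
1, & \text{if } f>(p-1)/2;\\
1/2, & \text{if } f=(p-1)/2;\\
0, & \text{if } f<(p-1)/2.
\end{cases}
\]
The letter $x$ is legal after $v$ with probability $\beta$, independently of the
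other requirements. For those requirements there are two equally likely cases.

Case 1: $u_{p-1}x$ is forward. Then $x$ is legal after $w$. The word $u^R$ has
$g+1$ backward steps, each of which needs a mark. The probability is
$\eta^{g+1}Y(g+1)$.

Case 2: $u_{p-1}x$ is backward. Then $wx$ needs a mark, and so does each of the
$g$ backward steps of $u^R$. The probability is $\eta^{g+1}Y(g)$.

Therefore
\[
\Pr(E_x)=\frac{\beta\eta}{2}\cdot\eta^g\bigl(Y(g)+Y(g+1)\bigr).
\]
Write $p=2j+2$ or $p=2j+3$, with $j\geq 0$, and consider the factor
$\eta^g\bigl(Y(g)+Y(g+1)\bigr)$. If $g<j$, it is $0$. If $g=j$, it is $\eta^j$ for
even $p$ and $\eta^j/2$ for odd $p$. If $g>j$, it is at most
$2\eta^{j+1}\leq\eta^j/2$. So, whatever the conditioning, $\Pr(E_x)\leq b_p$,
where
\[
b_{2j+2}=\frac{\beta\eta^{j+1}}{2},\qquad b_{2j+3}=\frac{\beta\eta^{j+1}}{4}.
\]
These numbers satisfy
\[
\sum_{p\geq 2}b_p=\frac{3\beta\eta}{4(1-\eta)}=\frac{\beta}{16}.
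\]

\smallskip
{\it The degree.} All the events just considered depend on $w$ only through its
last $2\ell$ letters. So there are only polynomially many counts to control. We
apply (\ref{hoeffding}) to each, conditionally in the case of the blocked
letters. For large $C$ we obtain an outcome such that, for every $w$ and $p$ as
above,
\begin{itemize}
\item at least $\beta(C-\ell)-C^{2/3}$ fresh letters are legal after $w$;
\item at most $b_pC+C^{2/3}$ of these letters are $p$-blocked.
\end{itemize}
In particular, every admissible word has at least
\[
\left(\beta-\frac{\beta}{16}\right)C-\ell-\ell C^{2/3}
=\frac{105}{208}\,C-O(C^{2/3})
\]
admissible extensions by one letter.
\end{proof}

Now fix a small $\varepsilon>0$, and take $\ell$ from Theorem~\ref{long}. For
large $C$, put $k=\lfloor(105/208-2\varepsilon)C\rfloor$. The rule of
Theorem~\ref{short} has degree at least $k+\varepsilon C$, so $\tau(k)\leq C$. By
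(c), it follows that $c\leq(105/208-2\varepsilon)^{-1}$. Letting
$\varepsilon\to 0$ proves (d).

\begin{corollary}
For all sufficiently large $\Delta$, every tree of maximum degree $\Delta$ has a
nonrepetitive edge coloring with fewer than $1.981\Delta$ colors.
\end{corollary}

Here is an informal account of why this rule does better than the circle of
Section~\ref{secb}. Forward steps alone permit half of the letters and create no
mirror pair. Permitting a small proportion $\eta$ of the backward steps gains
about $\eta C/2$ letters. Mirror pairs now appear, but two branches conflict only
if they leave the same vertex, and the first letter of the rival branch is
available there only about half of the time. As a result, pairs of length $2$
cost about $\eta C/4$ letters, pairs of length $3$ cost at most about $\eta C/8$,
and all longer pairs together cost $O(\eta^2C)$. The gain exceeds the loss. We do
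not expect the constant $208/105$ to be optimal.

\section{Numerical results}

Table~\ref{values} lists bounds on $\tau(k)$ for some values of $k$. The lower
bound is $k+q$, where $q$ is the least positive integer satisfying
(\ref{lower}). The bound of Theorem~\ref{main}(b) is smaller than that of
K\"undgen and Talbot for every $k\geq 5$, that is, for every $\Delta\geq 6$.

\begin{table}[H]
\begin{center}
\begin{tabular}{|r|r|r|r|}
\hline
$k$ & lower bound & $2k+5$ & $3k+1$ \\
\hline
2 & 4 & 9 & 7 \\
3 & 6 & 11 & 10 \\
4 & 7 & 13 & 13 \\
5 & 9 & 15 & 16 \\
6 & 11 & 17 & 19 \\
10 & 17 & 25 & 31 \\
20 & 34 & 45 & 61 \\
50 & 83 & 105 & 151 \\
100 & 165 & 205 & 301 \\
\hline
\end{tabular}
\end{center}
\caption{Lower and upper bounds on $\tau(k)$}
\label{values}
\end{table}

The exact value of $c$ remains open.

\end{document}
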